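\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Bez}{\mathbf{B}}
\DeclareMathOperator{\var}{Var}
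\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Av}{Av}

\title{Fractional Superadditivity and Sharp Stability\\ of Finite Free Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the reciprocal Fisher information and the entropy power of real-rooted polynomials are fractionally superadditive under finite free convolution. This contains the Stam and entropy power inequalities of Garza-Vargas, Srivastava and Stier, and shows that entropy is monotone at every step of the finite free central limit theorem. The inequalities hold for real convolution exponents on the largest possible range: we show that $p^{\boxplus t}$ is real-rooted for every real-rooted $p$ of degree $n$ exactly when $t$ is a nonnegative integer or $t\ge n-2$. We determine the equality cases, and we add to Stam's inequality a remainder term whose constant is optimal in every degree. The proofs rest on an exact model for the Bezoutian of a convolution in terms of a sum of independent random matrices of size $n-1$.
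\end{abstract}

\tableofcontents

\section{Introduction}

Fix $n\ge2$. A monic real polynomial of degree $n$ can be written as $p=\hat p(\partial_x)x^n$, where the power series $\hat p(z)$ has constant term $1$ and is unique modulo $z^{n+1}$. The \emph{finite free convolution} and its real powers are
\[
p\boxplus q:=\hat p(\partial_x)\hat q(\partial_x)x^n,\qquad p^{\boxplus t}:=\exp\big(t\log\hat p(\partial_x)\big)x^n\quad(t\in\R).
\]
By a theorem of Walsh \cite{Wal22}, $\boxplus$ preserves real-rootedness. We study two questions about its effect on the zeros.
\begin{quote}
{\bf Question 1.} How does the spacing of the zeros of $p_1\boxplus\cdots\boxplus p_m$ compare with that of its partial convolutions? In particular, do the rescaled zeros of $p^{\boxplus t}$ become more evenly spaced whenever $t$ increases?

{\bf Question 2.} By how much must the spacing improve if $p$ is far from a Hermite polynomial?
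\end{quote}

All polynomials called $p,q,r$ below are monic of degree $n$. If $p$ has real roots $\alpha_1,\dots,\alpha_n$, then $\var(p)$ is the variance of the uniform distribution on them, and $c_*p$ has roots $c\alpha_i$. We measure spacing as in \cite{GSS26}.

\begin{definition}[Score, Fisher information, and entropy]
If the roots of $p$ are real and simple, its score $s=s(\alpha)\in\R^n$ has entries $s_i:=\sum_{j\ne i}(\alpha_i-\alpha_j)^{-1}$, and
\[
\Phi(p):=\frac{4\|s\|^2}{n(n-1)^2},\qquad
\chi(p):=\frac{2}{n(n-1)}\sum_{i<j}\log|\alpha_i-\alpha_j|,\qquad
\sN(p):=e^{2\chi(p)}.
\]
If $p$ is real-rooted with a repeated root, then $\Phi(p):=\infty$, $\chi(p):=-\infty$ and $\sN(p):=0$.
\end{definition}

Let $h_\tau:=\exp\big(-\frac{\tau}{2(n-1)}\partial_x^2\big)x^n$, which has variance $\tau$. We call a polynomial \emph{Hermite} if it is a translate of $h_\tau$ for some $\tau>0$. When $\var(p)>0$, the distance from $p$ to the Hermite polynomials is measured by
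\[
\cI(p):=\var(p)\Phi(p)-1\qquad\text{and}\qquad\cD(p):=\chi(h_{\var(p)})-\chi(p).
\]
Both are nonnegative, invariant under dilations, and zero exactly for Hermite polynomials.

Garza-Vargas, Srivastava and Stier \cite{GSS26} proved the finite free Stam and entropy power inequalities
\begin{equation}\label{eq:gss}
\frac1{\Phi(p\boxplus q)}\ge\frac1{\Phi(p)}+\frac1{\Phi(q)},\qquad \sN(p\boxplus q)\ge\sN(p)+\sN(q),
\end{equation}
as well as $\cI(p'/n)\le\cI(p)$ and $\cD(p'/n)\le\cD(p)$, where the left sides are computed in degree $n-1$. Iterating \eqref{eq:gss} compares $p^{\boxplus2}$ with $p^{\boxplus4}$, but not with $p^{\boxplus3}$. For random variables the corresponding gap was Shannon's monotonicity problem, solved by Artstein, Ball, Barthe and Naor \cite{ABBN04}. The standard proofs of their theorem condition on subsets of the summands. As is pointed out in \cite[\S3]{GSS26}, finite free convolution does not come with a joint distribution on which to condition. We construct one that is exact for all the second moments that matter.

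\subsection{Statement of results}

We first determine the exponents for which Question 1 makes sense. Write $\N=\{0,1,2,\dots\}$ and
\[
\cT_n:=\N\cup[n-2,\infty).
\]

\begin{theorem}[Real convolution powers]\label{thm:powers}
Let $t\in\R$. Then $p^{\boxplus t}$ is real-rooted for every real-rooted $p$ of degree $n$ if and only if $t\in\cT_n$.
\end{theorem}

Our main result holds on this whole range. Given $p_1,\dots,p_m$ and $u\in\R^m$, put $\bp^u:=p_1^{\boxplus u_1}\boxplus\cdots\boxplus p_m^{\boxplus u_m}$. Inequalities between vectors are entrywise.

\begin{theorem}[Fractional superadditivity]\label{thm:main}
Let $p_1,\dots,p_m$ be real-rooted. Let $t\in\cT_n^m$ have positive entries, let $u^1,\dots,u^J\in\cT_n^m$ satisfy $u^j\le t$, and let $\omega_1,\dots,\omega_J\ge0$ satisfy
\begin{equation}\label{eq:packing}
\sum_j\omega_ju^j\le t.
\end{equation}
Then
\begin{align}
\frac1{\Phi(\bp^t)}&\ge\sum_j\frac{\omega_j}{\Phi(\bp^{u^j})},\label{eq:stam}\\
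\sN(\bp^t)&\ge\sum_j\omega_j\,\sN(\bp^{u^j}).\label{eq:epi}
\end{align}
\end{theorem}

Condition \eqref{eq:packing} is necessary for either inequality to hold for all inputs: take one $p_i$ to be $h_1$ and the others to be $x^n$. Two special cases answer Question 1.

\begin{corollary}[Subsets and the central limit theorem]\label{cor:main}
Let $p,p_1,\dots,p_m$ be real-rooted.
\begin{enumerate}[(i)]
\item For $S\subset[m]$ let $p_S$ be the convolution of the $p_i$ with $i\in S$. If $\omega_S\ge0$ and $\sum_{S\ni i}\omega_S\le1$ for all $i$, then $\sN(p_{[m]})\ge\sum_S\omega_S\sN(p_S)$, and likewise for $1/\Phi$. For instance, if $m\ge2$,
\[
\sN(p_{[m]})\ge\frac1{m-1}\sum_{i=1}^m\sN(p_{[m]\setminus\{i\}}).
\]
\item On $\cT_n\setminus\{0\}$, the function $t\mapsto\Phi\big((t^{-1/2})_*p^{\boxplus t}\big)$ is non-increasing and $t\mapsto\chi\big((t^{-1/2})_*p^{\boxplus t}\big)$ is non-decreasing.
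\end{enumerate}
\end{corollary}

Part (i) is the case $t=(1,\dots,1)$, and it contains \eqref{eq:gss}. Part (ii) is the case $m=J=1$, $\omega_1=t/u^1$.

\begin{remark}[Supermodularity fails]
Part (i) would follow if $S\mapsto\sN(p_S)$ were supermodular, but it is not. For $p=x^3-\frac32Vx-e$ one computes $\sN(p)^3=\frac{27}2(V^3-2e^2)$ and $1/\Phi(p)=V-2e^2/V^2$. Convolving with $h_\tau$ adds $\tau$ to $V$ and fixes $e$. If $e\neq0$, both $\sN$ and $1/\Phi$ are strictly concave in $V$, so supermodularity fails for the triple $p,h_1,h_1$.
\end{remark}

\subsubsection{Equality cases}

The next theorem does not require the inputs to have simple roots.

\begin{theorem}[Equality cases]\label{thm:equality}
In Theorem \ref{thm:main}, suppose that $n\ge3$, that $\var(p_i)>0$ for all $i$, that $\omega_j>0$ and $u^j\notin\{0,t\}$ for all $j$, and that $\bp^t$ has simple roots. Then equality in \eqref{eq:stam} and equality in \eqref{eq:epi} are each equivalent to the following condition: $\sum_j\omega_ju^j=t$, and $\bp^t$ and all the $\bp^{u^j}$ are Hermite.
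\end{theorem}

\subsubsection{Stability}

We answer Question 2 by strengthening Stam's inequality itself.

\begin{theorem}[Stam's inequality with a sharp remainder]\label{thm:stability}
Let $n\ge3$, let $p$ and $q$ be real-rooted, and let $q$ have simple roots. Then
\[
\frac1{\Phi(p\boxplus q)}\ge\frac1{\Phi(p)}+\frac1{\Phi(q)}+\frac{\var(p)-1/\Phi(p)}{1+\frac{n-2}2\var(p)\Phi(q)}.
\]
For every $n\ge3$, the inequality becomes false if $\frac{n-2}2$ is replaced by a smaller nonnegative constant.
\end{theorem}

The numerator of the remainder is positive unless $p$ is Hermite or $\var(p)=0$. We also obtain strict contraction estimates, for entropy as well as for Fisher information.

\begin{theorem}[Contraction towards Hermite polynomials]\label{thm:contraction}
Let $n\ge3$, let $p$ and $q$ have simple real roots, and let $\Delta$ be either $\cI$ or $\cD$.
\begin{enumerate}[(i)]
\item If $t\in\cT_n$ and $t\ge1$, then $\Delta(p^{\boxplus t})\le\frac{n-2}{n-3+t}\,\Delta(p)$.
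\item If $\var(p)=\var(q)$ and $0<\lambda<1$, then
\[
\Delta\big(\sqrt\lambda\,_*p\boxplus\sqrt{1-\lambda}\,_*q\big)\le\lambda\Delta(p)+(1-\lambda)\Delta(q)-\tfrac2n\lambda(1-\lambda)\max\{\Delta(p),\Delta(q)\}.
\]
\item $\Delta(p'/n)\le\big(1-\frac1{(n-2)^2}\big)\Delta(p)$.
\end{enumerate}
\end{theorem}

We have not determined the best constants in Theorem \ref{thm:contraction}. We show in \S\ref{sec:optimal} that the gains have the right order in $n$. They cannot be improved by more than a factor of $2$ in (i) at $t=2$ or in (iii), or by more than a factor of $4+o(1)$ in (ii).

\subsection{Related work}

The inequalities \eqref{eq:gss} were conjectured by Shlyakhtenko and by Gribinski \cite{Gri19}. The proof in \cite{GSS26} bounds the Jacobian of the root map using convexity results for hyperbolic polynomials. Their equality cases for simple inputs were found in \cite{GSS26} and, independently, by Hashemi and Hyun \cite{HH26}, both using the Helton--Vinnikov theorem. Our proofs use neither of these tools. Hashemi \cite{Has26} asked for quantitative stability, and derived local estimates near Hermite polynomials from a conjecture on the spectrum of the Jacobian. Theorems \ref{thm:stability} and \ref{thm:contraction} are global and unconditional. We do not address the $\ell^p$ version of Stam's inequality conjectured in \cite{Has26}.

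The finite free central limit theorem is due to Marcus \cite{Mar21}. Arizmendi and Perales \cite{AP18} studied the powers $p^{\boxplus t}$ and showed that they are real-rooted beyond a threshold depending on $p$. The set $\cT_n$ is also the set of exponents in the theorem of FitzGerald and Horn on entrywise powers of positive semidefinite matrices \cite{FH77}.

Marcus, Spielman and Srivastava \cite{MSS22} identified $p\boxplus q$ as an expected characteristic polynomial. We need the expected product of two characteristic polynomials. Such averages for unitarily invariant sums are accessible by standard harmonic analysis; see \cite{KR19}, and \cite{Wol25,GP26} for related work in finite free probability. What appears to be new here is the choice of an ensemble for which this average is exactly a Bezoutian.

\subsection{Relation to classical and free probability}

For random variables, Corollary \ref{cor:main} (for integer $t$) is due to Artstein, Ball, Barthe and Naor \cite{ABBN04}, Madiman and Barron \cite{MB07}, and Madiman and Ghassemi \cite{MG19}. The last paper also shows that entropy power is not supermodular. In free probability, monotonicity was proved by Shlyakhtenko \cite{Shl07} for integer $t$ and by Shlyakhtenko and Tao \cite{ST22} for real $t\ge1$. Boolean versions are in \cite{Pan26}. The idea of deducing such inequalities from Hoeffding's decomposition \cite{Hoe48} comes from these works. Our approach to stability, which tests the second-order Hoeffding component against a score and then applies a Poincar\'e inequality, follows Johnson and Barron \cite{JB04}; see also \cite{BBN03}.

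\section{Preliminaries}

Throughout, $d:=n-1$, $\one$ is the all-ones vector, and $\mathring\alpha$ is the projection of $\alpha\in\R^n$ onto $\one^\perp$. If $\bar\alpha$ is the mean of the roots of $p$, then Vieta's formulas give
\begin{equation}\label{eq:log}
\log\hat p(z)=-\bar\alpha z-\frac{\var(p)}{2d}z^2+O(z^3).
\end{equation}
Hence $\var(\bp^u)=\sum_iu_i\var(p_i)$. The operator $\hat p(\partial_x)$ is invertible on the space $\R_{\le d}[x]$ of polynomials of degree at most $d$, and it preserves degrees.

\subsection{Scores and Bezoutians}

Write $p^{[i]}:=p/(x-\alpha_i)$ and $p^{[i,j]}:=p^{[i]}/(x-\alpha_j)$ for $j\ne i$. For simple roots we have
\begin{gather}
\sum_ip^{[i]}=p',\qquad \frac{p^{[i]}-p^{[j]}}{\alpha_i-\alpha_j}=p^{[i,j]},\qquad 2\sum_is_ip^{[i]}=\sum_{i\ne j}p^{[i,j]}=p'',\label{eq:basis}\\
\langle s,\one\rangle=0,\qquad\langle s,\alpha\rangle=\frac{nd}2,\qquad\|s\|^2=\sum_{i\ne j}(\alpha_i-\alpha_j)^{-2}.\label{eq:score}
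\end{gather}
The last identity shows that $1/\Phi$ is continuous on all real-rooted polynomials. The first two identities in \eqref{eq:score} and Cauchy--Schwarz give $\cI(p)\ge0$. Equality means that $s$ is parallel to $\mathring\alpha$, which by the Hermite differential equation happens exactly when $p$ is Hermite \cite[\S5.3]{GSS26}.

For any monic real $r$, its \emph{Bezoutian} is the symmetric polynomial
\[
\Bez_r(x,y):=\frac{r(x)r'(y)-r'(x)r(y)}{n(x-y)}.
\]
If $r$ is real-rooted, partial fractions give
\begin{equation}\label{eq:bez}
\Bez_r(x,y)=\frac1n\sum_ir^{[i]}(x)r^{[i]}(y).
\end{equation}

\begin{lemma}[Hermite's criterion]\label{lem:hermite}
If the coefficient matrix of $\Bez_r$ is positive semidefinite, then $r$ is real-rooted.
\end{lemma}

\begin{proof}
For $\operatorname{Im}z>0$ and $r(z)\ne0$ we have
\[
0\le\Bez_r(z,\bar z)=-\frac{|r(z)|^2}{n\operatorname{Im}z}\operatorname{Im}\frac{r'(z)}{r(z)}.
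\]
Near a zero of $r$ in the upper half plane, $\operatorname{Im}(r'/r)$ would take both signs.
\end{proof}

\subsection{The heat flow}

We use the following facts from \cite[\S2, \S6]{GSS26}. If $p$ is real-rooted and $\tau>0$, then $p\boxplus h_\tau$ has simple real roots, and the de Bruijn identity holds:
\begin{equation}\label{eq:debruijn}
\partial_\tau\chi(p\boxplus h_\tau)=\tfrac12\Phi(p\boxplus h_\tau).
\end{equation}
Since $(\tau^{-1/2})_*(p\boxplus h_\tau)\to h_1$, we have $\chi(p\boxplus h_\tau)=\frac12\log\tau+\chi(h_1)+o(1)$ as $\tau\to\infty$. Integrating \eqref{eq:debruijn} therefore gives
\begin{equation}\label{eq:integral}
\cD(p)=\frac12\int_0^\infty\frac{\cI(p\boxplus h_{\tau\var(p)})}{1+\tau}\,\mathrm d\tau.
\end{equation}
In summary, if $\var(p)>0$ then
\begin{equation}\label{eq:extremal}
1/\Phi(p)\le\var(p)\qquad\text{and}\qquad\sN(p)\le\sN(h_1)\var(p),
\end{equation}
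and in each case equality holds exactly when $p$ is Hermite.

\section{A random matrix model for the Bezoutian}

\begin{definition}[The matrix $A_p$]
For real-rooted $p$ with roots $\alpha_1,\dots,\alpha_n$, let $I$ be uniform in $[n]$, let $U$ be an independent Haar unitary of size $d=n-1$, and set
\[
A_p:=U\diag(\alpha_j:j\ne I)\,U^*.
\]
\end{definition}

Thus $\det(x-A_p)=p^{[I]}(x)$, and \eqref{eq:bez} says that $\Bez_p(x,y)=\E[\det(x-A_p)\det(y-A_p)]$. We show that this relation survives the addition of independent matrices.

\subsection{The two-point identity}

For a bounded random Hermitian $d\times d$ matrix $C$, put
\[
W_C(x,y):=(x-y)\,\E[\det(x-C)\det(y-C)].
\]
This has degree at most $n$ in each variable. Since $W_0=\frac1n(\partial_y-\partial_x)x^ny^n$, we have
\begin{equation}\label{eq:W0}
\hat r(\partial_x)\hat r(\partial_y)W_0=(x-y)\Bez_r.
\end{equation}

\begin{proposition}[Two-point identity]\label{prop:model}
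If $p$ is real-rooted and $C$ is independent of $A_p$, then
\begin{align}
\E\det(x-C-A_p)&=\hat p(\partial_x)\,\E\det(x-C),\label{eq:onepoint}\\
W_{C+A_p}&=\hat p(\partial_x)\hat p(\partial_y)W_C.\label{eq:twopoint}
\end{align}
Consequently, if $C=A_{p_1}+\dots+A_{p_m}$ is a sum of independent matrices, then
\begin{equation}\label{eq:model}
\E[\det(x-C)\det(y-C)]=\Bez_{p_1\boxplus\cdots\boxplus p_m}(x,y).
\end{equation}
\end{proposition}

Identity \eqref{eq:onepoint} also follows from \cite{MSS22}. In the proof, and again later, we use that the squared moduli $w_j$ of the coordinates of a uniform unit vector in $\mathbb C^d$ satisfy
\begin{equation}\label{eq:dirichlet}
\E w_j=\frac1d,\qquad\E w_jw_k=\frac{1+\delta_{jk}}{dn}.
\end{equation}

\begin{proof}
By conditioning we may assume that $C$ is deterministic.

\emph{Step 1: rank one.} For $\theta\in\R$ let $R_\theta:=avv^*$, where $v$ is a uniform unit vector and, independently, $a=n\theta$ with probability $d/n$ and $a=0$ otherwise. Then $\E a=d\theta$ and $\E a^2=dn\theta^2$. Let $\phi$ be the characteristic polynomial of $C$, and $K:=\phi(x)\phi(y)$. In an eigenbasis of $C$,
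\[
\det(x-C-R_\theta)=\phi(x)-a\sum_jw_j\phi^{[j]}(x).
\]
By \eqref{eq:dirichlet}, its mean is $(1-\theta\partial_x)\phi$, and
\[
\E[\det(x-C-R_\theta)\det(y-C-R_\theta)]=(1-\theta\partial_x)(1-\theta\partial_y)K+\theta^2\sum_j\phi^{[j]}(x)\phi^{[j]}(y).
\]
Now $(x-y)\sum_j\phi^{[j]}(x)\phi^{[j]}(y)=(\partial_y-\partial_x)K$, while the product rule gives
\[
(1-\theta\partial_x)(1-\theta\partial_y)\big[(x-y)K\big]=(x-y)(1-\theta\partial_x)(1-\theta\partial_y)K+\theta^2(\partial_y-\partial_x)K.
\]
Hence $W_{C+R_\theta}=(1-\theta\partial_x)(1-\theta\partial_y)W_C$.

\emph{Step 2: dependence on the law.} Let $A$ be a bounded, unitarily invariant random Hermitian matrix. We claim that $\E\det(x-C-A)$ and $W_{C+A}$ depend on the law of $A$ only through $W_A$.

Since $\det(x-C-A)$ is a linear combination of minors of $A$, both are determined by the operators $\E[\wedge^kA\otimes\wedge^lA]$ for $0\le k,l\le d$. By Pieri's rule, $\wedge^k\mathbb C^d\otimes\wedge^l\mathbb C^d$ is a multiplicity-free sum of irreducible representations $V_\lambda$, where $\lambda$ has at most two columns. The operator $\wedge^kA\otimes\wedge^lA$ preserves each $V_\lambda$. If $\lambda$ has column lengths $b\ge c$, its trace on $V_\lambda$ is the Schur polynomial $e_be_c-e_{b+1}e_{c-1}$ in the eigenvalues of $A$. The expected operator commutes with the unitary group, so by Schur's lemma it acts on $V_\lambda$ as the scalar $\E[e_be_c-e_{b+1}e_{c-1}]/\dim V_\lambda$. Up to sign, the numbers $\E[e_be_c]$ are the coefficients of $W_A/(x-y)$. This proves the claim.

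\emph{Step 3: conclusion.} Choose for $\hat p$ its representative of degree at most $n$. Suppose first that $\hat p(z)=\prod_{j=1}^n(1-\theta_jz)$ with distinct nonzero real $\theta_j$. Let $A':=\sum_jR_{\theta_j}$, with independent summands. By Step 1, both \eqref{eq:onepoint} and \eqref{eq:twopoint} hold with $A'$ in place of $A_p$. Taking $C=0$ and using \eqref{eq:W0} gives $W_{A'}=(x-y)\Bez_p=W_{A_p}$. By Step 2, both identities hold for $A_p$.

The root vectors $\alpha$ for which $\hat p$ has this form are an open subset of $\R^n$. It is nonempty, because each operator $1-\theta\partial_x$ preserves real-rootedness. Both sides of \eqref{eq:onepoint} and \eqref{eq:twopoint} are polynomials in $\alpha$, so the identities hold for all $\alpha$. Finally, \eqref{eq:model} follows by iterating \eqref{eq:twopoint} and using \eqref{eq:W0}.
\end{proof}

\subsection{The Hoeffding expansion}

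Let $\ell$ be a linear functional on $\R_{\le d}[x]$. For monic real $r$ and a Hermitian $d\times d$ matrix $C$, define
\[
\ell_r:=\ell\circ\hat r(\partial_x)^{-1},\qquad F_r(C):=\ell_r\big(\det(x-C)\big),\qquad\cE_\ell(r):=(\ell_r\otimes\ell_r)(\Bez_r).
\]
The normalization in $\ell_r$ turns \eqref{eq:onepoint} into a martingale property: for deterministic $C$,
\begin{equation}\label{eq:martingale}
\E F_{r\boxplus p}(C+A_p)=F_r(C).
\end{equation}
For $u\in\R^m$ and $k\in\N^m$, write $\binom uk:=\prod_i\binom{u_i}{k_i}$ and $|k|:=\sum_ik_i$.

\begin{proposition}[Positive binomial expansion]\label{prop:hoeffding}
Let $p_1,\dots,p_m$ be real-rooted, and fix $\ell$. There are numbers $Q_k\ge0$, with $Q_0=\ell(x^d)^2$, such that
\[
\cE_\ell(\bp^u)=\sum_{|k|\le d}\binom ukQ_k\qquad\text{for all }u\in\R^m.
\]
\end{proposition}

\begin{proof}
Both sides are polynomials in $u$, so it suffices to consider $u\in\N^m$. Take independent matrices $(A_\nu)_{\nu\in\Lambda}$ consisting of $u_i$ copies of $A_{p_i}$ for each $i$. For $S\subset\Lambda$, let $k(S)\in\N^m$ count the copies of each kind in $S$, and put
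\[
G_S:=F_{\bp^{k(S)}}\Big(\sum_{\nu\in S}A_\nu\Big),\qquad Z_T:=\sum_{S\subset T}(-1)^{|T\setminus S|}G_S.
\]
By \eqref{eq:martingale}, $G_S$ is the conditional expectation of $G_\Lambda$ given $(A_\nu)_{\nu\in S}$. So the $Z_T$ are the Hoeffding components of $G_\Lambda$. They sum to $G_\Lambda$, and they are pairwise orthogonal, since averaging $Z_T$ over any one $A_\nu$ with $\nu\in T$ gives zero.

The law of $Z_T$ depends only on $k(T)$ and not on $\Lambda$, so we may define $Q_{k(T)}:=\E Z_T^2$. The variable $G_\Lambda$ is a polynomial of degree at most $d$ in the matrix entries. It is therefore a sum of terms that each involve at most $d$ of the matrices, and so $Z_T=0$ when $|T|>d$. By \eqref{eq:model},
\[
\cE_\ell(\bp^u)=\E G_\Lambda^2=\sum_{|T|\le d}\E Z_T^2=\sum_{|k|\le d}\binom ukQ_k.\qedhere
\]
\end{proof}

We record the case of two summands. If $\ell(x^d)=0$ and $A_p,A_q$ are independent, then
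\begin{equation}\label{eq:remainder}
\cR_\ell(p,q):=\cE_\ell(p\boxplus q)-\cE_\ell(p)-\cE_\ell(q)=\E\big(F_{p\boxplus q}(A_p+A_q)-F_p(A_p)-F_q(A_q)\big)^2.
\end{equation}

\subsection{Real convolution powers}

\begin{observation}[Binomial coefficients on $\cT_n$]\label{obs:binomial}
Let $u\le t$ lie in $\cT_n$, with $t>0$, and let $1\le k\le d$. Then $\binom uk>0$ if $u>k-1$, and $\binom uk=0$ otherwise. Moreover
\[
\binom uk\le\frac ut\binom tk,
\]
and this is strict if $k\ge2$, $0<u<t$ and $\binom tk>0$.
\end{observation}

\begin{proof}
Since $k-1\le n-2$, an element of $\cT_n$ that is at most $k-1$ is an integer. This gives the first claim. The others are clear when $\binom uk=0$. Otherwise $\binom uk/\binom tk=\prod_{j=0}^{k-1}\frac{u-j}{t-j}$, and each factor lies in $(0,1]$ and is less than $1$ if $u<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Let $u\in\cT_n^m$ and $r:=\bp^u$. Proposition \ref{prop:hoeffding} and Observation \ref{obs:binomial} give $\cE_\ell(r)\ge0$ for all $\ell$. As $\ell\mapsto\ell_r$ is a bijection, $\Bez_r$ is positive semidefinite. By Lemma \ref{lem:hermite}, $r$ is real-rooted. The case $m=1$ is the required statement.

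Conversely, let $p:=(1-\partial_x)x^n=x^{n-1}(x-n)$. Then
\[
p^{\boxplus t}=\sum_k(-1)^k\binom nka_kx^{n-k},\qquad a_k=t(t-1)\cdots(t-k+1).
\]
If this is real-rooted, Newton's inequality gives $0\le a_{n-1}^2-a_{n-2}a_n=a_{n-2}^2(t-n+2)$. So either $t\ge n-2$, or $a_{n-2}=0$ and $t\in\N$.
\end{proof}

\section{Fisher information inequalities}

\subsection{A variational formula}

Let $\cL$ be the affine space of functionals with $\ell(x^d)=0$ and $\ell(x^{d-1})=1$. It does not depend on any polynomial, which is what makes the next lemma useful. Let $\ell^\star\in\cL$ be the functional that extracts the coefficient of $x^{d-1}$.

\begin{lemma}[Fisher information as a minimum]\label{lem:variational}
For every real-rooted $r$,
\[
\frac1{\Phi(r)}=\min_{\ell\in\cL}\cE_\ell(r)\qquad\text{and}\qquad\var(r)=\cE_{\ell^\star}(r).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the vector of roots of $r$, and put $f_i:=\ell_r(r^{[i]})$. By \eqref{eq:bez}, $\cE_\ell(r)=\frac1n\|f\|^2$. Since $\ell_r(r')=n\ell(x^d)$ and $\ell_r(r'')=nd\,\ell(x^{d-1})$, we have $\ell\in\cL$ exactly when $\ell_r(r')=0$ and $\ell_r(r'')=nd$.

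If $r$ has simple roots, the $r^{[i]}$ form a basis of $\R_{\le d}[x]$, so $\ell\mapsto f$ is a bijection. By \eqref{eq:basis} the constraints become
\begin{equation}\label{eq:constraints}
\langle f,\one\rangle=0,\qquad\langle f,s\rangle=nd/2.
\end{equation}
As $s\perp\one$, the minimum is attained at $f=\frac{nd}{2\|s\|^2}s$, and it equals $nd^2/(4\|s\|^2)=1/\Phi(r)$.

Suppose instead that $r$ has a root $x_0$ of multiplicity $\mu\ge2$. The functional $\phi\mapsto\phi^{(\mu-2)}(x_0)$ vanishes on every $r^{[i]}$, and hence on $r'$, but not on $r''$. Taking $\ell_r$ to be a suitable multiple of it shows that the minimum is $0$.

Finally, $r^{[i]}=x^d+(\gamma_i-n\bar\gamma)x^{d-1}+\cdots$, and $\hat r(z)^{-1}=1+\bar\gamma z+\cdots$ by \eqref{eq:log}. So $\ell=\ell^\star$ gives $f=\mathring\gamma$.
\end{proof}

\subsection{Proof of the fractional Stam inequality}

\begin{proof}[Proof of \eqref{eq:stam}]
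Let $1\le|k|\le d$, and pick $l$ with $k_l\ge1$. Applying Observation \ref{obs:binomial} in each coordinate, and then \eqref{eq:packing}, gives
\begin{equation}\label{eq:coefficients}
\sum_j\omega_j\binom{u^j}k\le\sum_j\omega_j\frac{u^j_l}{t_l}\binom tk\le\binom tk.
\end{equation}
Let $\ell\in\cL$ be a minimizer for $\bp^t$. Then $Q_0=0$, and Proposition \ref{prop:hoeffding} yields
\begin{equation}\label{eq:chain}
\frac1{\Phi(\bp^t)}=\sum_k\binom tkQ_k\ge\sum_j\omega_j\sum_k\binom{u^j}kQ_k=\sum_j\omega_j\cE_\ell(\bp^{u^j})\ge\sum_j\frac{\omega_j}{\Phi(\bp^{u^j})}.
\end{equation}
This is \eqref{eq:stam}.
\end{proof}

\subsection{Equality cases}

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $n\ge3$, let $p$ have simple real roots, and let $q$ be real-rooted with $\var(q)>0$. If $\ell\in\cL$ and $\cR_\ell(p,q)=0$, then $\ell=\ell^\star$.
\end{lemma}

\begin{proof}
By \eqref{eq:remainder} and continuity, $F_{p\boxplus q}(A+B)=F_p(A)+F_q(B)$ for all $A$ and $B$ in the supports of $A_p$ and $A_q$. Fix such a $B=\diag(b_1,\dots,b_d)$ with $b_1\ne b_2$. Let $A=\diag(\alpha_{i_1},\dots,\alpha_{i_d})$, with distinct indices. Exchanging $i_1$ and $i_2$ does not change $F_p(A)$. It changes $\det(x-A-B)$ by
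\[
(\alpha_{i_1}-\alpha_{i_2})(b_1-b_2)\prod_{j=3}^d(x-\alpha_{i_j}-b_j).
\]
So for $c=3$, the functional $\ell_{p\boxplus q}$ vanishes on $\prod_{j=c}^d(x-\alpha_{i_j}-b_j)$ for every choice of distinct indices. If this holds for some $c\le d$, then replacing $i_c$ by an unused index and subtracting shows that it holds for $c+1$. Thus $\ell_{p\boxplus q}$ vanishes on a polynomial of each degree $0,\dots,d-2$, and so on all of $\R_{\le d-2}[x]$. The same is then true of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality} for \eqref{eq:stam}]
The stated condition gives equality, by \eqref{eq:extremal} and the additivity of variance. Conversely, assume equality, and let $\ell$ be as in \eqref{eq:chain}. Then $Q_k=0$ whenever the outer terms of \eqref{eq:coefficients} differ.

Since $1/\Phi(\bp^t)>0$, there is some $u=u^j$ for which $\bp^u$ has simple roots. Choose $i$ with $u_i<t_i$, and let $\epsilon$ be the $i$th standard basis vector of $\R^m$. Pascal's rule gives
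\[
\cR_\ell(\bp^u,p_i)=\sum_{k_i\ge1,\ 2\le|k|\le d}\binom u{k-\epsilon}Q_k.
\]
Consider a term with $\binom u{k-\epsilon}>0$. If $u_i$ is an integer, then $u_i\ge k_i-1$. Otherwise $u_i>n-2\ge k_i-1$. In both cases $t_i>k_i-1$, and together with $u\le t$ this gives $\binom tk>0$.

Choose $l$ with $(k-\epsilon)_l\ge1$, so that $u_l>0$. We claim that $\binom uk<\frac{u_l}{t_l}\binom tk$. If $l=i$, then $k_i\ge2$, and this is the strict case of Observation \ref{obs:binomial}. If $l\ne i$, then $\binom uk/\binom tk\le\frac{u_l}{t_l}\cdot\frac{u_i}{t_i}<\frac{u_l}{t_l}$. So the first inequality in \eqref{eq:coefficients} is strict for this $l$, and $Q_k=0$.

It follows that $\cR_\ell(\bp^u,p_i)=0$, and Lemma \ref{lem:rigidity} gives $\ell=\ell^\star$. Hence $1/\Phi(\bp^t)=\var(\bp^t)$, and $\bp^t$ is Hermite. Now
\begin{equation}\label{eq:squeeze}
\var(\bp^t)=\sum_j\frac{\omega_j}{\Phi(\bp^{u^j})}\le\sum_j\omega_j\var(\bp^{u^j})\le\var(\bp^t).
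\end{equation}
All the variances involved are positive. So each $\bp^{u^j}$ is Hermite, and $\sum_j\omega_ju^j=t$.
\end{proof}

\section{Entropy inequalities}

As usual, we integrate the Fisher information inequality along the heat flow. Each $p_i$ needs its own speed, and we find the speeds by solving a concave maximization problem. This plays the role of the choice of weights in \cite{MG19}.

\begin{proof}[Proof of \eqref{eq:epi}]
Write $r:=\bp^t$ and $r_j:=\bp^{u^j}$. Discard the indices with $\omega_j\sN(r_j)=0$. If none remain, there is nothing to prove. Otherwise put
\[
\Sigma:=\sum_j\omega_j\sN(r_j),\qquad\pi_j:=\omega_j\sN(r_j)/\Sigma.
\]
Each remaining $u^j$ is nonzero. Let $\eta$ maximize $\sum_j\pi_j\log\langle u^j,\eta\rangle$ over the simplex $\{\eta\ge0:\langle t,\eta\rangle=1\}$, and set $\tau_j:=\langle u^j,\eta\rangle>0$. The derivative of the objective at $\eta$ towards the $i$th vertex is nonpositive. This says that $\sum_j\pi_ju^j_i/\tau_j\le t_i$. So the weights $\pi_j/\tau_j$ satisfy \eqref{eq:packing}.

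For $\tau>0$, replacing each $p_i$ by $p_i\boxplus h_{\eta_i\tau}$ replaces $r$ by $r\boxplus h_\tau$ and $r_j$ by $r_j\boxplus h_{\tau_j\tau}$. By \eqref{eq:stam} with the new weights, and then Jensen's inequality,
\begin{equation}\label{eq:flow}
\frac1{\Phi(r\boxplus h_\tau)}\ge\sum_j\frac{\pi_j}{\tau_j\Phi(r_j\boxplus h_{\tau_j\tau})}\ge\Big(\sum_j\pi_j\tau_j\Phi(r_j\boxplus h_{\tau_j\tau})\Big)^{-1}.
\end{equation}
By \eqref{eq:debruijn}, the function $G(\tau):=\chi(r\boxplus h_\tau)-\sum_j\pi_j\chi(r_j\boxplus h_{\tau_j\tau})$ is therefore non-increasing. It tends to $G(0)$ as $\tau\to0$, and to $-\frac12\sum_j\pi_j\log\tau_j$ as $\tau\to\infty$. Thus
\[
\log\sN(r)\ge\sum_j\pi_j\log\frac{\sN(r_j)}{\tau_j}=\log\Sigma-\sum_j\pi_j\log\frac{\omega_j\tau_j}{\pi_j}\ge\log\Sigma-\log\sum_j\omega_j\tau_j.
\]
By \eqref{eq:packing}, $\sum_j\omega_j\tau_j\le\langle t,\eta\rangle=1$. Hence $\sN(r)\ge\Sigma$.
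\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality} for \eqref{eq:epi}]
The stated condition again gives equality. Conversely, if $\Sigma=\sN(r)>0$, then $G$ is constant, so the first inequality in \eqref{eq:flow} is an equality for all $\tau>0$. By the equality case of \eqref{eq:stam}, $r\boxplus h_\tau$ is Hermite. Letting $\tau\to0$ shows that $r$ is Hermite. Now repeat \eqref{eq:squeeze} over all the original indices, with $\sN/\sN(h_1)$ in place of $1/\Phi$, using \eqref{eq:extremal}.
\end{proof}

\section{Stability}

In this section $n\ge3$, and $p$ and $q$ have simple real roots $\alpha$ and $\beta$. We bound the remainder \eqref{eq:remainder} from below. For a function $\psi$ on ordered pairs $(i,j)$ of distinct indices in $[n]$, let $\Av\psi$ be its average. For $g\in\R^n$, put
\[
\nabla g(i,j):=\frac{g_i-g_j}{\alpha_i-\alpha_j},\qquad\text{so that}\qquad\Av\nabla g=\frac2{nd}\langle g,s(\alpha)\rangle.
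\]

\subsection{A matrix-valued score}

Write $B:=A_q=U\diag(\beta_j:j\ne I)U^*$. With the same $U$ and $I$, and with $s=s(\beta)$, define
\[
\Xi:=U\diag(2s_j:j\ne I)\,U^*.
\]
For $S\subset[d]$, let $B_S$ be the principal submatrix of $B$ indexed by $S$, with $\det B_\emptyset=1$.

\begin{lemma}[Integration by parts]\label{lem:parts}
The diagonal entries of $\Xi$ satisfy $\E\,\Xi_{aa}=0$ and $\E[\Xi_{aa}\Xi_{bb}]=\delta_{ab}\,d\,\Phi(q)$. For every deterministic $Y=\diag(y_1,\dots,y_d)$,
\begin{equation}\label{eq:parts}
\E\big[\Xi_{aa}\det(x-Y-B)\big]=-\hat q(\partial_x)\prod_{b\ne a}(x-y_b).
\end{equation}
\end{lemma}

\begin{proof}
The pair $(B,\Xi)$ is invariant under conjugation by permutation matrices. So $\E[\Xi_{aa}\det B_S]$ depends only on $|S|$ and on whether $a\in S$. We first show that
\begin{equation}\label{eq:minors}
\E[\Xi_{aa}\det B_S]=0\quad\text{if }a\notin S,\qquad\E[\Xi_{aa}\det B_S]=\E\det B_{S\setminus\{a\}}\quad\text{if }a\in S.
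\end{equation}
Let $(w_j)_{j\ne I}$ be the squared moduli of the entries in row $a$ of $U$. Then $\Xi_{aa}=2\sum_jw_js_j$, and Cramer's rule gives $\det(x-B_{[d]\setminus\{a\}})=\sum_jw_jq^{[I,j]}$. By \eqref{eq:dirichlet} and $\sum_{j\ne I}s_j=-s_I$,
\[
\E\big[\Xi_{aa}\det(x-B_{[d]\setminus\{a\}})\big]=\frac2{dn^2}\sum_{i\ne j}(s_j-s_i)\,q^{[i,j]}=0,
\]
since the summand is antisymmetric. Comparing coefficients gives the first half of \eqref{eq:minors}. The case $S=\emptyset$ is $\E\,\Xi_{aa}=0$.

Next, $\tr\Xi=-2s_I$, so \eqref{eq:basis} gives $\E[\tr\Xi\,\det(x-B)]=-q''/n=-\partial_x\E\det(x-B)$. Let $a\in S$ and $|S|=k$. Comparing coefficients of $x^{d-k}$, and using the first half of \eqref{eq:minors}, we get
\[
k\binom dk\E[\Xi_{aa}\det B_S]=(d-k+1)\binom d{k-1}\E\det B_{S\setminus\{a\}}.
\]
The two prefactors agree, which proves the second half.

Now expand $\det(x-Y-B)=\sum_S(-1)^{|S|}\det B_S\prod_{b\notin S}(x-y_b)$. By \eqref{eq:minors}, the left side of \eqref{eq:parts} equals $\partial_{y_a}\E\det(x-Y-B)$. By \eqref{eq:onepoint}, this equals the right side.

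Finally, \eqref{eq:dirichlet} gives
\[
\E\,\Xi_{aa}^2=\frac4{dn}\E\Big[\sum_{j\ne I}s_j^2+s_I^2\Big]=\frac{4\|s\|^2}{dn}=d\,\Phi(q).
\]
The sum of these $d$ variances is $4\|s\|^2/n=\E(\tr\Xi)^2$. The covariances for $a\ne b$ are all equal, so they vanish.
\end{proof}

Given $\ell\in\cL$, put $f_i:=\ell_p(p^{[i]})$ and $g:=f-\mathring\alpha$. By \eqref{eq:score} and \eqref{eq:constraints}, $g$ is orthogonal to both $\one$ and $s(\alpha)$.

\begin{lemma}[The remainder controls a Dirichlet form]\label{lem:dirichlet}
We have $\cR_\ell(p,q)\ge\Av[(\nabla g)^2]/\Phi(q)$.
\end{lemma}

\begin{proof}
Let $Y_i:=\diag(\alpha_j:j\ne i)$, and label its rows, and those of $\Xi$, by the indices $j\ne i$. Put
\[
Z_i:=F_{p\boxplus q}(Y_i+B)-f_i-F_q(B).
\]
Since $B$ is unitarily invariant, \eqref{eq:remainder} says that $\cR_\ell(p,q)=\frac1n\sum_i\E Z_i^2$. Applying $\ell_{p\boxplus q}$ to \eqref{eq:parts} with $Y=Y_i$, and $\ell_q$ to \eqref{eq:parts} with $Y=0$, we obtain
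\[
\E[\Xi_{jj}Z_i]=-\ell_p(p^{[i,j]})+\ell(x^{d-1})=-\nabla f(i,j)+1=-\nabla g(i,j).
\]
The $\Xi_{jj}$ are orthogonal, with squared norm $d\,\Phi(q)$. Bessel's inequality gives
\[
\E Z_i^2\ge\frac1{d\,\Phi(q)}\sum_{j\ne i}\nabla g(i,j)^2,
\]
and we average over $i$.
\end{proof}

\subsection{A Poincar\'e inequality}

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
If $g\perp\one$ and $\Av\nabla g=0$, then
\[
\frac1n\|g\|^2\le\frac{n-2}2\var(p)\Av[(\nabla g)^2].
\]
\end{lemma}

\begin{proof}
For $a,b\perp\one$, let $\theta_{a,b}(i,j):=(a_i-a_j)(b_i-b_j)$ and $\tilde\theta_{a,b}:=\theta_{a,b}-\Av\theta_{a,b}$. We claim that
\begin{equation}\label{eq:theta}
\Av[\tilde\theta_{a,b}^{\,2}]\le\frac{2(n-2)}{d^2}\|a\|^2\|b\|^2.
\end{equation}
First let $a=b$ be a unit vector, and write $\theta=\theta_{a,a}$ and $M:=\sum_ia_i^4$. Then
\[
\sum_j\theta(i,j)=na_i^2+1,\qquad\sum_{i,j}\theta(i,j)=2n,\qquad\sum_{i,j}\theta(i,j)^2=2nM+6.
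\]
By inclusion--exclusion,
\[
0\le\sum_{i,j,k,l\text{ distinct}}\theta(i,j)\theta(k,l)=(2n)^2-4(n^2M+3n)+2(2nM+6).
\]
This is the classical bound $M\le(n^2-3n+3)/(nd)$ on sample kurtosis. It gives $\sum_{i,j}\theta(i,j)^2\le2n^2/d$. Since $\Av\theta=2/d$, we get $\Av[\tilde\theta^2]\le(2n-4)/d^2$, as claimed.

For general unit vectors $a$ and $b$, we have $4\tilde\theta_{a,b}=\tilde\theta_{a+b,a+b}-\tilde\theta_{a-b,a-b}$ and $\|a+b\|^2+\|a-b\|^2=4$. So \eqref{eq:theta} follows from the triangle inequality.

Now $\theta_{g,g}=\theta_{g,\mathring\alpha}\nabla g$ and $\Av\nabla g=0$. By Cauchy--Schwarz and \eqref{eq:theta},
\[
\frac2d\|g\|^2=\Av\theta_{g,g}=\Av[\tilde\theta_{g,\mathring\alpha}\nabla g]\le\frac{\sqrt{2(n-2)}}d\,\|g\|\,\|\mathring\alpha\|\,\Av[(\nabla g)^2]^{1/2}.
\]
Squaring and using $\|\mathring\alpha\|^2=n\var(p)$ completes the proof.
\end{proof}

\subsection{Proof of Stam's inequality with a remainder}

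\begin{proposition}\label{prop:key}
For every $\ell\in\cL$ and $\rho>0$,
\[
\cE_\ell(p)+\rho\,\cR_\ell(p,q)\ge\frac1{\Phi(p)}+\frac{\var(p)-1/\Phi(p)}{1+\frac{n-2}{2\rho}\var(p)\Phi(q)}.
\]
\end{proposition}

\begin{proof}
Put $\kappa:=2\rho/\big((n-2)\var(p)\Phi(q)\big)$. By Lemmas \ref{lem:dirichlet} and \ref{lem:poincare}, the left side is at least $\frac1n\big(\|\mathring\alpha+g\|^2+\kappa\|g\|^2\big)$.

Write $\mathring\alpha=\sigma+v$, with $\sigma$ parallel and $v$ orthogonal to $s(\alpha)$. By \eqref{eq:score}, $\frac1n\|\sigma\|^2=1/\Phi(p)$, and so $\frac1n\|v\|^2=\var(p)-1/\Phi(p)$. Since $g\perp s(\alpha)$,
\[
\|\mathring\alpha+g\|^2+\kappa\|g\|^2=\|\sigma\|^2+\|v+g\|^2+\kappa\|g\|^2\ge\|\sigma\|^2+\frac{\|v\|^2}{1+1/\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:stability}]
By continuity we may assume that $p$ has simple roots. Let $\ell\in\cL$ be a minimizer for $p\boxplus q$. Then
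\[
1/\Phi(p\boxplus q)=\cE_\ell(q)+\cE_\ell(p)+\cR_\ell(p,q).
\]
Apply Lemma \ref{lem:variational} to the first term, and Proposition \ref{prop:key} with $\rho=1$ to the other two.
\end{proof}

The constant is shown to be optimal in \S\ref{sec:optimal}.

\begin{remark}[A bound independent of the degree]
If the roots of $p$ lie in an interval of length $L$, then $\frac2d\|g\|^2=\Av\theta_{g,g}\le L^2\Av[(\nabla g)^2]$. Using this in place of Lemma \ref{lem:poincare} shows that Theorem \ref{thm:stability} also holds with $\frac{n-2}2\var(p)$ replaced by $L^2/2$.
\end{remark}

\subsection{Contraction estimates}

We prove the three parts of Theorem \ref{thm:contraction} for $\Delta=\cI$, and then integrate.

\begin{proof}[Proof of (i) for $\cI$]
We may assume that $t>1$. In Proposition \ref{prop:hoeffding} with $m=1$ and $\ell\in\cL$, we have $Q_1=\cE_\ell(p)$ and $Q_2=\cR_\ell(p,p)$. All terms of the expansion are nonnegative, so
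\[
\tfrac1t\cE_\ell(p^{\boxplus t})\ge\cE_\ell(p)+\tfrac{t-1}2\cR_\ell(p,p).
\]
Take $\ell$ to be a minimizer for $p^{\boxplus t}$, apply Proposition \ref{prop:key} with $\rho=\frac{t-1}2$, and divide by $\var(p)$. With $b:=\frac{n-2}{t-1}$, this gives
\[
\frac1{1+\cI(p^{\boxplus t})}\ge\frac1{1+\cI(p)}\left(1+\frac{\cI(p)}{1+b(1+\cI(p))}\right)=\frac{1+b}{1+b+b\,\cI(p)}.
\]
Hence $\cI(p^{\boxplus t})\le\frac b{1+b}\cI(p)$, and $\frac b{1+b}=\frac{n-2}{n-3+t}$.
\end{proof}

\begin{proof}[Proof of (ii) for $\cI$]
Normalize both variances to $1$. Write $r:=\sqrt\lambda\,_*p\boxplus\sqrt\mu\,_*q$, where $\mu:=1-\lambda$, and put $c:=\frac{n-2}2$. By symmetry we may assume that $a:=\Phi(p)\ge b:=\Phi(q)$. Theorem \ref{thm:stability} gives
\[
\frac1{\Phi(r)}\ge\frac\mu b+\frac\lambda a+\frac{\lambda(1-1/a)}{1+c\lambda b/\mu}\ge\frac\mu b+\frac\lambda a+\frac{\lambda(1-1/a)}{1+c\lambda a/\mu}=\frac\mu b+\frac\lambda{a'},
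\]
where $a':=a-\frac\mu{\mu+c\lambda}(a-1)$. The harmonic mean is at most the arithmetic mean, so $\Phi(r)\le\lambda a'+\mu b$. The claim follows, since $\mu+c\lambda\le n/2$ and $a-1=\max\{\cI(p),\cI(q)\}$.
\end{proof}

For (iii) we refine the matrix argument of \cite{GSS26}. Assume that $\alpha\perp\one$, and let $\delta\in\R^{n-1}$ list the roots of $p'$. Let $P$ be the $(n-1)\times n$ matrix whose $k$th row is the unit vector in the direction $\big((\delta_k-\alpha_j)^{-1}\big)_j$, and put $X_u:=P\diag(u)P^\top$. The following facts are proved in \cite[\S3--\S4]{GSS26}:
\begin{enumerate}[(a)]
\item The rows of $P$ form an orthonormal basis of $\one^\perp$.
\item If $u\perp\one$, then $\|X_u\|_F^2=\frac{n-2}n\|u\|^2$.
\item The diagonal of $X_{s(\alpha)}$ is $s(\delta)$.
\end{enumerate}
The product $(\delta_k-\alpha_j)P_{kj}$ does not depend on $j$, so (a) also gives $X_\alpha=\diag(\delta)$.

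\begin{proof}[Proof of (iii) for $\cI$]
Write $s(\alpha)=c\alpha+u$ with $u\perp\alpha,\one$. By \eqref{eq:score}, $\cI(p)=\|u\|^2/(c^2\|\alpha\|^2)$. Let $v$ be the diagonal of $X_u$. By (c), $s(\delta)=c\delta+v$, and polarizing (b) gives $\langle\delta,v\rangle=\tr(X_\alpha X_u)=0$. Hence
\[
\cI(p'/n)=\frac{\|v\|^2}{c^2\|\delta\|^2},\qquad\|\delta\|^2=\frac{n-2}n\|\alpha\|^2.
\]
Since $P^\top P$ is the projection onto $\one^\perp$,
\[
X_uX_\alpha-X_\alpha X_u=\tfrac1n\big((P\alpha)(Pu)^\top-(Pu)(P\alpha)^\top\big).
\]
The right side has squared Frobenius norm $2\|\alpha\|^2\|u\|^2/n^2$. The left side has entries $(\delta_l-\delta_k)(X_u)_{kl}$, and $(\delta_l-\delta_k)^2\le2\|\delta\|^2$. Therefore $\sum_{k\ne l}(X_u)_{kl}^2\ge\|u\|^2/(n(n-2))$. By (b),
\[
\|v\|^2\le\frac{n-2}n\Big(1-\frac1{(n-2)^2}\Big)\|u\|^2,
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contraction} for $\cD$]
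Replace $p$ by $p\boxplus h_{\tau\var(p)}$ and $q$ by $q\boxplus h_{\tau\var(q)}$. In each of the three parts, this replaces the polynomial $r$ on the left side by $r\boxplus h_{\tau\var(r)}$. In part (iii) the convolution and $h$ are those of degree $n-1$, and we use $\var(p'/n)=\frac{n-2}{n-1}\var(p)$. Now integrate the inequalities for $\cI$ using \eqref{eq:integral}. In part (ii), the integral of a maximum is at least the maximum of the integrals.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

The extremal examples are Hermite polynomials with distant outliers. Put $H_{k,\tau}:=e^{-\tau\partial_x^2/2}x^k$, which has variance $(k-1)\tau$. For $j\in\{1,2\}$ and $k\ge j+2$, let
\[
g_{k,j,\tau}:=(1-L\partial_x)^jH_{k,\tau},\qquad\rho_{k,j}:=\frac{(k-j)(k-j-1)}{k(k-1)}.
\]
Fix $\tau>0$ and let $L\to\infty$. Dividing $g_{k,j,\tau}$ by $L^j$ shows that $k-j$ of its roots converge to those of $H_{k-j,\tau}$. The other $j$ roots, divided by $L$, converge to the nonzero roots of $(1-\partial_x)^jx^k$. These are $k$ if $j=1$, and $k\pm\sqrt k$ if $j=2$. By \eqref{eq:log}, the variance is $(k-1)(jL^2+\tau)$. The score of $H_{k-j,\tau}$ has squared norm $(k-j)(k-j-1)/(4\tau)$. So, in degree $k$,
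\begin{equation}\label{eq:asymptotics}
\Phi(g_{k,j,\tau})\to\frac{\rho_{k,j}}{(k-1)\tau},\qquad\cI(g_{k,j,\tau})\sim\rho_{k,j}\frac{jL^2}\tau,\qquad\cD(g_{k,j,\tau})\sim\rho_{k,j}\log L.
\end{equation}

\begin{proof}[Proof of optimality in Theorem \ref{thm:stability}]
Take $p=g_{n,1,1}$ and $q=H_{n,1}$. Then $p\boxplus q=g_{n,1,2}$ and $1/\Phi(q)=d$. Since $\rho_{n,1}=\frac{n-2}n$, \eqref{eq:asymptotics} gives
\[
\frac1{\Phi(p\boxplus q)}-\frac1{\Phi(p)}-\frac1{\Phi(q)}\to\frac d{\rho_{n,1}}-d=\frac{2d}{n-2}.
\]
Meanwhile $\var(p)\to\infty$ and $1/\Phi(p)$ stays bounded. So the remainder term, with a constant $c\ge0$ in place of $\frac{n-2}2$, tends to $d/c$ (read as $\infty$ if $c=0$). This forces $c\ge\frac{n-2}2$.
\end{proof}

Finally, let $n\ge4$ and $p=g_{n,1,1}$. Then $p^{\boxplus2}=g_{n,2,2}$ and $p'/n=g_{n-1,1,1}$. For both $\Delta=\cI$ and $\Delta=\cD$, \eqref{eq:asymptotics} gives
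\[
\frac{\Delta(p^{\boxplus2})}{\Delta(p)}\to1-\frac2{n-1},\qquad\frac{\Delta(p'/n)}{\Delta(p)}\to1-\frac2{(n-1)(n-2)}.
\]
The corresponding upper bounds in Theorem \ref{thm:contraction} are $1-\frac1{n-1}$ and $1-\frac1{(n-2)^2}$. The first limit, applied with $q=p$ and $\lambda=\frac12$, also shows that the constant $\frac2n$ in part (ii) cannot be raised above $\frac8{n-1}$.

\begin{thebibliography}{ABBN04}

\bibitem[ABBN04]{ABBN04} S. Artstein, K. Ball, F. Barthe and A. Naor. Solution of Shannon's problem on the monotonicity of entropy. \emph{J. Amer. Math. Soc.} 17 (2004).

\bibitem[AP18]{AP18} O. Arizmendi and D. Perales. Cumulants for finite free convolution. \emph{J. Combin. Theory Ser. A} 155 (2018).

\bibitem[BBN03]{BBN03} K. Ball, F. Barthe and A. Naor. Entropy jumps in the presence of a spectral gap. \emph{Duke Math. J.} 119 (2003).

\bibitem[FH77]{FH77} C. FitzGerald and R. Horn. On fractional Hadamard powers of positive definite matrices. \emph{J. Math. Anal. Appl.} 61 (1977).

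\bibitem[GP26]{GP26} N. Gilliers and A. Pettenello. Second moments associated with finite free multiplicative convolution. arXiv:2608.24352.

\bibitem[Gri19]{Gri19} A. Gribinski. A notion of entropy on the roots of polynomials. arXiv:1907.12826.

\bibitem[GSS26]{GSS26} J. Garza-Vargas, N. Srivastava and Z. Stier. Finite free information inequalities. arXiv:2602.15822, revised version.

\bibitem[Has26]{Has26} B. Hashemi. Spectral structure in finite free information inequalities and $p$-Stam phase transitions. arXiv:2604.11922.

\bibitem[HH26]{HH26} B. Hashemi and J. Hyun. When finite free curves split. arXiv:2609.10367.

\bibitem[Hoe48]{Hoe48} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948).

\bibitem[JB04]{JB04} O. Johnson and A. Barron. Fisher information inequalities and the central limit theorem. \emph{Probab. Theory Related Fields} 129 (2004).

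\bibitem[KR19]{KR19} A. Kuijlaars and P. Rom\'an. Spherical functions approach to sums of random Hermitian matrices. \emph{Int. Math. Res. Not.} (2019).

\bibitem[Mar21]{Mar21} A. Marcus. Polynomial convolutions and (finite) free probability. Preprint, 2021.

\bibitem[MB07]{MB07} M. Madiman and A. Barron. Generalized entropy power inequalities and monotonicity properties of information. \emph{IEEE Trans. Inform. Theory} 53 (2007).

\bibitem[MG19]{MG19} M. Madiman and F. Ghassemi. Combinatorial entropy power inequalities: a preliminary study of the Stam region. \emph{IEEE Trans. Inform. Theory} 65 (2019).

\bibitem[MSS22]{MSS22} A. Marcus, D. Spielman and N. Srivastava. Finite free convolutions of polynomials. \emph{Probab. Theory Related Fields} 182 (2022).

\bibitem[Pan26]{Pan26} K. Pan. Entropic inequalities and limit theorems in Boolean probability. arXiv:2610.20178.

\bibitem[Shl07]{Shl07} D. Shlyakhtenko. A free analogue of Shannon's problem on monotonicity of entropy. \emph{Adv. Math.} 208 (2007).

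\bibitem[ST22]{ST22} D. Shlyakhtenko and T. Tao. Fractional free convolution powers. \emph{Indiana Univ. Math. J.} 71 (2022).

\bibitem[Wal22]{Wal22} J. L. Walsh. On the location of the roots of certain types of polynomials. \emph{Trans. Amer. Math. Soc.} 24 (1922).

\bibitem[Wol25]{Wol25} T. Wolfs. Multiple orthogonal polynomial ensembles of derivative type. arXiv:2503.17832.

\end{thebibliography}

\end{document}
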